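\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\title{Sharp Bounds for Intersections of Class Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhne bounded the exponent of the intersection of one maximal abelian extension with a compositum of $r-1$ others. His bound can grow like the product of the degrees of the fields involved. Under weaker hypotheses, we prove a bound governed by the sum of these degrees. For bounded degrees it is polynomial in $r$, and its order of growth is optimal. We also find the optimal bound in terms of $r$ and the abelian exponent of the distinguished field. For ring class fields, we replace K\"uhne's $2^{r+1}$ by the largest power of $2$ not exceeding $r+1$, which is best possible for every $r$.
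\end{abstract}

\maketitle

\section{Introduction}

An algebraic relation between CM-points with different CM-fields forces one ring class field to have a large intersection with a compositum of others. Restrictions on such intersections are therefore used in work on the independence of Heegner points \cite{RS,K} and on effective cases of the Andr\'e--Oort conjecture \cite{BK,Bin}. In this article we ask how large their exponent can actually be.

All number fields lie in a fixed algebraic closure $\Qbar$, and $e(X)$ denotes the exponent of a profinite group $X$. For finite extensions $K_1,\dots,K_r$ ($r\ge2$) of a number field $k$, put
\[
K=K_1\cdots K_r,\qquad L=K_r\prod_{i<r}K_i^{\ab},\qquad \cG=\Gal(K_r^{\ab}\cap L/K_rk^{\ab}).
\]
If the $K_i/k$ are normal and $K_i\cap K_j=k$ for all $i\neq j$, K\"uhne \cite[Theorem 1]{K} shows that $e(\cG)$ divides
\begin{equation}\label{eq:kuehne}
e(\Gal(Kk^{\ab}/K_rk^{\ab}))\cdot\lcm_{i\ne j}\{[K:K_i][K_j:k]\}.
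\end{equation}
Our first result needs no disjointness among $K_1,\dots,K_{r-1}$, and its first two parts need no normality.

\begin{theorem}\label{thm:general}
Assume that $K_i$ and $K_r$ are linearly disjoint over $k$ for each $i<r$. Let $\widetilde K$ be the normal closure of $K$ over $K_r$.
\begin{enumerate}
\item[(a)] $\cG$ is annihilated by $[K:K_r]$.
\item[(b)] $\cG$ is annihilated by
\[
e(\Gal(\widetilde Kk^{\ab}/K_rk^{\ab}))\cdot\lcm(1,2,\dots,D),\qquad\text{where } D=1+\sum_{i<r}([K_i:k]-1).
\]
\item[(c)] If all $K_i/k$ are normal and $a=e(\Gal(K_r/k)^{\ab})$, then $\cG$ is annihilated by $a^{2r-3}$. Moreover, $K_r^{\ab}\cap\prod_{i<r}K_i^{\ab}$ is nilpotent of class at most $2r-2$ over $k$.
\end{enumerate}
\end{theorem}

The number in (a) always divides \eqref{eq:kuehne}, and its proof streamlines K\"uhne's argument. Parts (b) and (c) require different ideas. If $K/k$ is abelian, (b) says that every prime power dividing $e(\cG)$ is at most $D$. The bound in (c) does not depend on $K_1,\dots,K_{r-1}$ at all.

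For fields of bounded degree, \eqref{eq:kuehne} can be exponential in $r$. We obtain a polynomial bound instead. Let $\pi(d)$ be the number of primes up to $d$.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{thm:general}, let $[K_i:k]\le d$ for all $i<r$. Then $e(\cG)\le(d^2r)^{\pi(d)}$.
\end{corollary}

For quadratic extensions we can be exact. Following \cite{K}, the transfer field $K_i^{\tf}$ is the subfield of $K_i^{\ab}$ fixed by the image of the transfer $\Gal(k^{\ab}/k)\to\Gal(K_i^{\ab}/K_i)$. For $k=\Q$ and $K_i$ imaginary quadratic, it is the union of the ring class fields of $K_i$ \cite[Lemma 2]{K}. Put
\[
\cT=\Gal\Bigl(K_r^{\tf}\cap K_r\prod_{i<r}K_i^{\tf}\Big/K_r\Bigr).
\]

\begin{theorem}\label{thm:quadratic}
Let $K_1,\dots,K_r$ be distinct quadratic extensions of $k$.
\begin{enumerate}
\item[(a)] $\cT$ is annihilated by the largest power of $2$ not exceeding $r+1$.
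\item[(b)] $\cG$ is annihilated by the largest power of $2$ not exceeding $r/2+1$.
\end{enumerate}
\end{theorem}

For CM-fields over a totally real $k$, K\"uhne \cite[Corollary 1]{K} annihilates $\cT$ by $2^{r+1}$, improving on Rosen and Silverman \cite[Proposition 18]{RS}. His bound is the one quoted in \cite{BK,Bin}, and we know of no later improvement. For two imaginary quadratic fields, (a) recovers a theorem of Cohn \cite[Theorem 8.3.12]{Cohn}.

Our last result shows that these bounds are sharp.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $k$ be any number field. If $r$ is a power of an odd prime $p$, there are distinct cyclic extensions $K_i/k$ of degree $p$ with $e(\cG)=[K:K_r]=r$. For $d\ge2$ and any $r\ge d\pi(d)$, there are abelian extensions $K_i/k$ with $K_i\cap K_j=k$ for $i\ne j$, with $[K_i:k]\le d$ for $i<r$, and with
\[
e(\cG)\ge\frac12\Bigl(\frac{r}{d\pi(d)}\Bigr)^{\pi(d)}.
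\]
\item[(b)] Both bounds of Theorem \ref{thm:quadratic} are attained for every $r\ge2$. The bound for $\cT$ is attained by CM-fields over any given totally real field, in particular by imaginary quadratic fields.
\item[(c)] For all $a\ge2$ and $r\ge2$, there are fields as in Theorem \ref{thm:general}(c) with $e(\cG)=a^{2r-3}$. For $r\ge3$, there are also such fields with $K_i\cap K_j=k$ for all $i\ne j$ and with $e(\cG)$ divisible by $a^{2r-3}/\gcd(a,2r-4)$.
\end{enumerate}
\end{theorem}

Thus $r^{\pi(d)}$ is the true order of growth in Corollary \ref{cor}, even under K\"uhne's hypotheses. We leave two questions open. The first is whether the first factor in Theorem \ref{thm:general}(b), which is trivial for abelian $K/k$, can always be dropped. The second is whether the factor $\gcd(a,2r-4)$ in Theorem \ref{thm:sharp}(c) is needed.

\section{Preliminaries}

\subsection{Galois groups and transfers}\label{sec:transfer}
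For a profinite group $X$, let $X'$ be its closed commutator subgroup. We write $X^{\ab}=X/X'$ additively. Put $G=\Gal(\Qbar/k)$, $H_i=\Gal(\Qbar/K_i)$ and $H=H_1\cap\dots\cap H_r$. Restriction maps $H_r\cap G'$ onto $\cG$. We use two observations repeatedly.

\begin{itemize}
\item[(A)] Let $x\in H_r\cap G'$. Suppose that some $y\in H$ has the same class as $x$ in $H_r^{\ab}$ and has class $0$ in $H_i^{\ab}$ for all $i<r$. Then $x$ is trivial in $\cG$. Indeed, $y$ fixes $L$ and agrees with $x$ on $K_r^{\ab}$.
\item[(B)] Let $K_r\subseteq\Omega\subseteq K_r^{\ab}\cap L$ with $\Omega/k$ finite and normal. Put $E=\Gal(\Omega/k)$ and $A=\Gal(\Omega/K_r)$. Then $\cG$ surjects onto $A\cap E'$. Indeed, an element of $A\cap E'$ lifts to $G'$, and every lift lies in $H_r$.
\end{itemize}

Let $Y\subseteq X$ be an open subgroup with left transversal $g_1,\dots,g_n$. For $x\in X$ write $xg_j=g_{j'}y_j$ with $y_j\in Y$. The transfer $\Ver_{X,Y}\colon X^{\ab}\to Y^{\ab}$ is the homomorphism $x\mapsto\sum_jy_j$. Transfers are transitive, and $\Ver_{X,Y}$ followed by the natural map $Y^{\ab}\to X^{\ab}$ is multiplication by $n$. If $n=2$ and $\sigma$ generates $X/Y$, then
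\begin{equation}\label{eq:ver}
\Ver_{X,Y}(x)=(1+\sigma)x\quad(x\in Y),\qquad \Ver_{X,Y}(x)=x^2\quad(x\notin Y).
\end{equation}

For the examples we need Shafarevich's theorem on split embedding problems (see \cite{SW} or \cite[Section 9.6]{NSW}). It states that if $k_1/k$ is a finite Galois extension of number fields and $\Gal(k_1/k)$ acts on a finite $p$-group $P$, then there is a Galois extension $\Omega/k$ containing $k_1$ with $\Gal(\Omega/k)\cong P\rtimes\Gal(k_1/k)$, compatibly with the projections to $\Gal(k_1/k)$.

\subsection{Averages in lattices}
The next lemma bounds the denominator of an average in terms of the rank alone. Its proof combines a fixed point count with Olson's group ring method \cite{Ol}.

\begin{lemma}\label{lem:average}
Let a finite group $U$ act linearly on $Y\cong\Z^n$, where $1\le n\le D$. For $y\in Y$ put $\bar y=|U|^{-1}\sum_{u\in U}uy\in Y\otimes\Q$. Then $\lcm(1,\dots,D)\,\bar y\in Y$.
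\end{lemma}

\begin{proof}
Let $p$ be a prime, $P$ a Sylow $p$-subgroup of $U$, and $q=|P|$. The group ring $\F_p[Y/qY]$ is isomorphic to $\F_p[T_1,\dots,T_n]/(T_1^q,\dots,T_n^q)$. Hence any product of more than $n(q-1)$ elements of its augmentation ideal vanishes. In particular,
\[
\prod_{g\in P}(1-[gy])^D=0 .
\]
The coefficient of $[0]$ gives $\sum_S(-1)^{|S|}\equiv0\pmod p$, where $S$ runs over the subsets of $P\times\{1,\dots,D\}$ with $\sum_{(g,l)\in S}gy\in qY$.

The group $P$ permutes these subsets by left translation, and non-trivial orbits contribute multiples of $p$. Since the empty set contributes $1$, some non-empty $S$ is fixed. It has the form $P\times T$, and $j=|T|$ satisfies $1\le j\le D$ and $\frac jq\sum_{g\in P}gy\in Y$. Summing the translates of this vector over $U/P$, we get $j[U:P]\bar y\in Y$. So the $p$-part of the order of $\bar y$ modulo $Y$ divides $j$.
\end{proof}

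\subsection{Quadratic characters}
The following is a form of the Bose--Burton theorem \cite{BB}. We use it to isolate one character from several others, much as in the granularity theorem for Fourier-sparse Boolean functions \cite{GOSSW}.

\begin{lemma}\label{lem:BB}
Let $S$ be a set of non-trivial characters of a finite elementary abelian $2$-group. There is a subgroup $W$ with $|W|\le|S|+1$ on which every member of $S$ is non-trivial. If $S\cup\{1\}$ is not a group, we can take $|W|\le|S|$.
\end{lemma}

\begin{proof}
Choose a group $Q$ of characters that is maximal subject to $Q\cap S=\emptyset$, and let $W$ be its annihilator. By maximality, every non-trivial coset of $Q$ meets $S$. There are $|W|-1$ such cosets. If $S\cup\{1\}$ is not a group, pick distinct $\chi,\chi'\in S$ with $\chi\chi'\notin S$, and choose $Q$ to contain $\chi\chi'$. Then one coset meets $S$ twice.
\end{proof}

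\section{Intersections of class fields}

\subsection{General class fields}
Here we prove Theorem \ref{thm:general} and Corollary \ref{cor}. Linear disjointness means that $H_r$ acts transitively on $G/H_i$ for each $i<r$.

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Let $x\in H_r\cap G'$, and let $y\in H$ represent $\Ver_{H_r,H}(x)$. The class of $y$ in $H_r^{\ab}$ is $[K:K_r]x$. For $i<r$, its class in $(H_i\cap H_r)^{\ab}$ is a multiple of $\Ver_{H_r,H_i\cap H_r}(x)$. A transversal of $H_i\cap H_r$ in $H_r$ is also a transversal of $H_i$ in $G$. So the class of $y$ in $H_i^{\ab}$ is a multiple of $\Ver_{G,H_i}(x)$, which is $0$ because $x\in G'$. Now apply (A).
\end{proof}

For (b), we replace the sum over a full transversal by a weighted sum with the same distribution on each $G/H_i$. Such weights form a signed design (cf.\ \cite{KLP}).

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
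Let $\widetilde H=\Gal(\Qbar/\widetilde K)$. It is the kernel of the action of $H_r$ on the disjoint union of the $G/H_i$, $i<r$. Put $U=H_r/\widetilde H$ and $m=\lcm(1,\dots,D)$. Let $Y$ be the $\Z[U]$-module generated by
\[
(1,[H_1],\dots,[H_{r-1}])\in\Z\oplus\bigoplus_{i<r}\Z[G/H_i].
\]
All $r$ components of an element of $Y$ have the same coefficient sum, so $Y$ has rank at most $D$. Applying Lemma \ref{lem:average} to the generator and using transitivity, we find integers $w_u$ ($u\in U$) with
\begin{equation}\label{eq:design}
\sum_uw_u=m,\qquad\sum_{u\,:\,uH_i=\omega}w_u=\frac m{[K_i:k]}\quad(i<r,\ \omega\in G/H_i).
\end{equation}

Lift each $u$ to $H_r$. For $x\in\widetilde H\cap G'$, let $y=\prod_u(u^{-1}xu)^{w_u}\in\widetilde H$, the product taken in any order. The class of $y$ in $H_r^{\ab}$ is $mx$. For $i<r$, the class of $u^{-1}xu$ in $H_i^{\ab}$ depends only on the coset $uH_i$. Since $x$ fixes every coset, the sum of these classes over $G/H_i$ is $\Ver_{G,H_i}(x)=0$. By \eqref{eq:design}, $y$ has class $0$ in $H_i^{\ab}$.

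By (A), $m$ annihilates the image of $\widetilde H\cap G'$ in $\cG$. This proves (b), because $(H_r\cap G')/(\widetilde H\cap G')=\Gal(\widetilde Kk^{\ab}/K_rk^{\ab})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $U$ above embeds into a power of the symmetric group $S_d$. So only primes up to $d$ divide $|U|$, and by (a) the same holds for $e(\cG)$. Also, every prime power dividing $e(U)$ is at most $d$. By (b), every prime power dividing $e(\cG)$ is at most $dD\le d^2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
Put $s=r-1$ and $N=K_r^{\ab}\cap\prod_{i\le s}K_i^{\ab}$. If $x\in H_r\cap G'$ fixes $N$, then $x\in H_r'y$ for some $y\in\bigcap_{i\le s}H_i'$. This $y$ lies in $H$, so $x$ is trivial in $\cG$ by (A). It therefore suffices to show that every finite quotient $E$ of $\Gal(N/k)$ is nilpotent of class at most $2s$ and that $a^{2s-1}$ annihilates $E'$.

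Let $E_1,\dots,E_s$ and $A$ be the images of $H_1,\dots,H_s$ and $H_r$ in $E$. They are normal, $A$ is abelian, and $E=AE_i$ for each $i$. Furthermore, $g^a\in AE'$ for all $g\in E$. The left-normed commutator $[H_1,H_1,H_2,H_2,\dots,H_s,H_s]$ lies in $H_i'$ for every $i\le s$. Hence
\begin{equation}\label{eq:comm}
[E_1,E_1,E_2,E_2,\dots,E_s,E_s]=1 .
\end{equation}

Let $\gamma_j$ be the lower central series of $E$. For a normal subgroup $C$ of $E$ contained in $A$, put $C_0=C$ and $C_{j+1}=[C_j,E]$. As $A$ is abelian, $C_{j+1}=[C_j,E_i]$ for each $i$. The three subgroups lemma gives $[C,\gamma_j]\subseteq C_j$. Taking $C=A$, we obtain $[\gamma_j,A]\subseteq[A_{j-1},E_i]\subseteq[\gamma_j,E_i]$, and so
\[
\gamma_{j+1}=[\gamma_j,A][\gamma_j,E_i]=[\gamma_j,E_i]\qquad(j\ge1,\ 1\le i\le s).
\]
In particular $\gamma_2\subseteq E_1$. From now on let $C=A\cap E_1$. Replacing the first entry of \eqref{eq:comm} by its subgroups $\gamma_2$ and $C$ shows that
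\[
\gamma_{2s+1}=1\qquad\text{and}\qquad C_{2s-1}=1 .
\]
This proves the assertion on the class.

Define $\Phi_2=\gamma_2$ and $\Phi_j=\gamma_jC_{j-2}$ for $j\ge3$. These groups descend from $\Phi_2=E'$ to $\Phi_{2s+1}=1$. They satisfy $[\Phi_j,E]\subseteq\Phi_{j+1}$, with equality for $j\ge3$. We claim that $a$ annihilates each of the $2s-1$ abelian quotients $\Phi_j/\Phi_{j+1}$.

The group $\Phi_2$ is generated by the commutators $[h,g]$ with $h\in E_1$ and $g\in E$. Here $h^a\in A\gamma_2\cap E_1=C\gamma_2$. Modulo $\gamma_3$ we have $[h,g]^a\equiv[h^a,g]\in C_1\gamma_3=\Phi_3$, which settles $j=2$.

If $a$ annihilates $\Phi_j/\Phi_{j+1}$, then by bimultiplicativity of commutators it annihilates the image of $[\Phi_j,E]$ in $\Phi_{j+1}/\Phi_{j+2}$. To complete the induction, only the image of $C_1$ in $\Phi_3/\Phi_4$ remains. For $c\in C$ and $g\in E$, we have modulo $C_2$
\[
[c,g]^a\equiv[c,g^a]\in[C,A\gamma_2]\subseteq C_2 .
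\]
Since $C_2\subseteq\Phi_4$, the claim follows.
\end{proof}

\subsection{Quadratic fields and transfer fields}
Now let the $K_i$ be distinct quadratic extensions of $k$. Let $\chi_i$ be the corresponding characters of the elementary abelian $2$-group $\Gamma=G/H$. Put $U=\ker\chi_r$. Each $\chi_i$ with $i<r$ is non-trivial on $U$, so $U\neq1$. Let $\sigma_i$ generate $G/H_i$. The commutative ring $\Z[\Gamma]$ acts on $H^{\ab}$ and on $H_i^{\ab}$ by conjugation, and the maps $H^{\ab}\to H_i^{\ab}$ are equivariant. We use the following remark.

\begin{itemize}
\item[(C)] Let $X\subseteq H_r$ be a subgroup. Suppose that for each non-trivial character $\psi$ of $U$ there is $g_1\in U$ with $\psi(g_1)=-1$ all of whose lifts lie in $X$. Then $X=H_r$. Indeed, $X$ contains a coset of $H$, hence $H$, and no non-trivial character of $U$ is trivial on $X/H$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}(a)]
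Put $T_i=\Gal(K_i^{\tf}/K_i)$. By \eqref{eq:ver}, $\Gamma$ acts on $T_i$ through $\chi_i$, and $x^2$ has class $0$ in $T_i$ whenever $x\in G\setminus H_i$.

Let $\psi$ be a non-trivial character of $U$. Lemma \ref{lem:BB} gives $W\subseteq U$ of order $2^b\le r+1$ on which $\psi,\chi_1,\dots,\chi_{r-1}$ are all non-trivial. Choose a basis $g_1,\dots,g_b$ of $W$ with $\psi(g_1)=-1$. For any lift $x\in H_r$ of $g_1$ we have $x^2\in H$, and we set
\[
y=(1+g_2)\cdots(1+g_b)\cdot x^2\in H^{\ab}.
\]
The image of $y$ in $T_r$ is $2^bx$. Let $i<r$. If $\chi_i(g_1)=-1$, then $x^2$ vanishes in $T_i$. Otherwise $\chi_i(g_j)=-1$ for some $j\ge2$, and $1+g_j$ annihilates $T_i$. In both cases $y$ vanishes in $T_i$.

Thus $y$ fixes $K_r\prod_{i<r}K_i^{\tf}$, and $2^bx=0$ in $\cT$. Let $q$ be the largest power of $2$ not exceeding $r+1$. Then (C) applies to the subgroup of all $x\in H_r$ with $qx=0$ in $\cT$.
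\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}(b)]
Let $q$ be the largest power of $2$ not exceeding $r/2+1$. Note that $G'\subseteq H$.

Suppose first that the restrictions $\chi_i|_U$, $i<r$, take at most $r/2$ values. Lemma \ref{lem:BB} gives $W\subseteq U$ with $|W|\le q$ on which they are all non-trivial. For $x\in G'$, the element $\sum_{w\in W}wx$ of $H^{\ab}$ maps to $|W|x$ in $H_r^{\ab}$. For $i<r$, it maps to $\frac12|W|\Ver_{G,H_i}(x)=0$ in $H_i^{\ab}$. We conclude by (A).

Suppose now that these restrictions take more than $r/2$ values. Extend a given non-trivial character $\psi$ of $U$ to $\Gamma$, and let
\[
S=\{\chi_r,\ \psi,\ \psi\chi_r\}\cup\{\chi_i\chi_r:i<r\}.
\]
Then $|S|\le r+2$. If $|S|=r+2$ and $S\cup\{1\}$ were a group, multiplication by $\chi_r$ would pair off the characters $\chi_i\chi_r$, $i<r$. They would then have only $(r-1)/2$ restrictions to $U$, contrary to our assumption. So Lemma \ref{lem:BB} gives $W\subseteq\Gamma$ of order $2^b\le r+2$ on which all members of $S$ are non-trivial.

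As $\psi|_W$ is neither $1$ nor $\chi_r|_W$, the character $\psi$ is non-trivial on $W\cap U$. Choose a basis $g_1,\dots,g_b$ of $W$ with $g_1\in U$, $\psi(g_1)=-1$ and $\chi_r(g_2)=-1$. For any lift $x$ of $g_1$, set
\[
y=\prod_{j=2}^b\bigl(1+\chi_r(g_j)g_j\bigr)\cdot x^2\in H^{\ab}.
\]
On $H_r^{\ab}$ each factor acts as $2$ or as $1-\sigma_r$, and the factor with $j=2$ acts as $1-\sigma_r$. Since $(1-\sigma_r)^2=2(1-\sigma_r)$, the image of $y$ there is $2^{b-1}(1-\sigma_r)x$.

Let $i<r$. On $H_i^{\ab}$ the factor $1-g_2$ acts as $0$ or as $1-\sigma_i$. Choose $j$ with $\chi_i(g_j)\ne\chi_r(g_j)$. If $j=1$, then $x\notin H_i$, so $\sigma_i$ fixes $x^2$. If $j\ge2$ and $\chi_r(g_j)=-1$, the $j$-th factor acts as $0$. If $j\ge2$ and $\chi_r(g_j)=1$, then $j\ne2$ and the $j$-th factor acts as $1+\sigma_i$. In every case $y$ vanishes in $H_i^{\ab}$.

By (A), $2^{b-1}(1-\sigma_r)x$ is trivial in $\cG$, and $2^{b-1}$ divides $q$. By (C), $q(1-\sigma_r)x$ is trivial in $\cG$ for all $x\in H_r$. Finally, $G'/H_r'=(1-\sigma_r)H_r^{\ab}$ because $G/H_r$ is cyclic. Hence $q$ annihilates $\cG$.
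\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{Cyclic fields of prime degree}\label{sec:cyclic}
Let $p$ be a prime, $n\ge1$, and $\zeta$ a generator of the group $\mu_p$ of $p$-th roots of unity. Let $V$ be a multiplicatively written elementary abelian group of order $p^n$, and put $R=\Z[\zeta]/p^n$. Form the $p$-group
\[
\Sigma=R[V]\rtimes(V\times\mu_p),
\]
where $(v,z)$ acts as multiplication by $zv$. Each character $\lambda\colon V\to\mu_p$ extends linearly to $R[V]$ and gives a surjective homomorphism
\[
\rho_\lambda\colon\Sigma\to R\rtimes\mu_p,\qquad(b,v,z)\mapsto(\lambda(b),z\lambda(v)).
\]
Since $p^n=0$ in $R$, orthogonality of characters gives
\begin{equation}\label{eq:orth}
\sum_\lambda\lambda(b)=0\qquad(b\in R[V]).
\end{equation}

Realize $\Sigma$ as a Galois group over $k$, by Section \ref{sec:transfer}. Let $\Omega_\lambda$ be the fixed field of $\ker\rho_\lambda$, and let $K_\lambda\subseteq\Omega_\lambda$ be the field cut out by the character $z\lambda(v)$. The $K_\lambda$ are $r=p^n$ distinct cyclic extensions of degree $p$. Their compositum has degree $p^{n+1}$, and $\Omega_\lambda\subseteq K_\lambda^{\ab}$.

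Number them so that $K_r=K_{\lambda_0}$. By \eqref{eq:orth}, an automorphism fixing $K_{\lambda_0}$ and all $\Omega_\lambda$ with $\lambda\ne\lambda_0$ also fixes $\Omega_{\lambda_0}$. Hence $\Omega_{\lambda_0}\subseteq K_r^{\ab}\cap L$. By (B), $\cG$ surjects onto $(1-\zeta)R$. This group has exponent $p^n$ for odd $p$, and $2^{n-1}$ for $p=2$. Together with Theorem \ref{thm:general}(a), this proves the first assertion of (a).

For the second assertion, carry out the construction for each prime $p\le d$, using the largest power $r_p=p^n$ not exceeding $r/\pi(d)$. Let $K_r$ be the compositum of the $\pi(d)$ distinguished fields. Take the remaining fields, of which there are at most $r-1$, as the first $K_i$. Complete the list with new quadratic extensions. All pairwise intersections equal $k$. The field $K_r^{\ab}\cap L$ contains the field $\Omega_{\lambda_0}$ of each prime, and $K_rk^{\ab}=k^{\ab}$. So $e(\cG)\ge\frac12\prod_pr_p$. As $r_p\ge r/(d\pi(d))$, this proves (a).

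\subsection{Quadratic fields}
Keep the group $\Sigma$, with $p=2$ and $n\ge2$. The target of $\rho_\lambda$ is then dihedral of order $2^{n+1}$. Using the trivial character, define
\[
\Pi=\rho_1^{-1}\bigl(\{(0,1),(1,-1)\}\bigr),\qquad\widetilde\Pi=\Pi\times_V(\Z/4)^n,
\]
where the fibre product is formed with a surjection $(\Z/4)^n\to V$. The subgroup $\Pi$ still surjects onto $V\times\mu_2$. The sign $z\colon\widetilde\Pi\to\mu_2$ is split by the involution $((1,1,-1),0)$.

Let $F$ be totally real. By Section \ref{sec:transfer}, we can realize $\widetilde\Pi$ over $F$ so that $z$ cuts out $F(\sqrt{-1})$. Define $\Omega_\lambda$ and $K_\lambda$ as before, but only for $\lambda\ne1$. A complex conjugation has $z=-1$. It also has $v=1$, because its image in $(\Z/4)^n$ has order at most $2$. So the $K_\lambda$ are $2^n-1$ distinct CM-fields over $F$. The expressions in \eqref{eq:ver} vanish for the rotation subgroup of a dihedral group, whence $\Omega_\lambda\subseteq K_\lambda^{\tf}$.

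Suppose that $(b,v,z)\in\Pi$ fixes every $K_\lambda$, $\lambda\ne1$. As $n\ge2$, some $\lambda\ne1$ has $\lambda(v)=1$, so $z=1$. By the definition of $\Pi$, the term $\lambda=1$ in \eqref{eq:orth} then vanishes. Therefore, for any fixed $\lambda_0\ne1$,
\begin{equation}\label{eq:incl}
\Omega_{\lambda_0}\subseteq K_{\lambda_0}\prod_{\lambda\ne1,\lambda_0}\Omega_\lambda .
\end{equation}
If $\lambda_0(v)=-1$, the element $(1,v,-1)\in\Pi$ maps under $\rho_{\lambda_0}$ to the rotation $(1,1)$, which has order $2^n$. Hence $2^n$ divides $e(\cT)$ for these $2^n-1$ fields, with $K_{\lambda_0}$ distinguished. Adding further CM-fields only enlarges the intersection. So the bound for $\cT$ is attained for all $r\ge3$. For $r=2$ it is attained because $K_1K_2\subseteq K_2^{\tf}$ by \eqref{eq:ver}.

To treat $\cG$, fix $\lambda_1\ne1,\lambda_0$ and take $k=K_{\lambda_1}$. The fields $kK_\lambda$ with $\lambda\ne1,\lambda_1$ are $2^n-2$ distinct quadratic extensions of $k$. We distinguish $K_r=kK_{\lambda_0}$. Since $\Omega_{\lambda_1}\subseteq k^{\ab}$, \eqref{eq:incl} gives $k\Omega_{\lambda_0}\subseteq K_r^{\ab}\cap L$.

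If $\lambda_0(v)=\lambda_1(v)=-1$, the element $(1,v,-1)$ fixes $k$. So $\Gal(k\Omega_{\lambda_0}/k)$ contains all rotations. It also contains a reflection, since $k\ne K_{\lambda_0}$. Its commutator subgroup is thus cyclic of order $2^{n-1}$, and $2^{n-1}$ divides $e(\cG)$ by (B). After adding further quadratic fields, this holds for every $r\ge2^n-2$, that is, whenever $2^{n-1}\le r/2+1$. This proves (b).

\subsection{Nilpotent fields}
We obtain linearly disjoint fields by evaluating polynomials at distinct points, a device borrowed from Shamir's secret sharing scheme \cite{Sh}.

Put $s=r-1$. Let $\xi$ be a root of unity of prime order $\ell>\max(a,r)$, and put $S=\Z[\xi]/a^{2s}$. The elements $t_i=\xi^i$, $1\le i\le r$, have invertible differences in $S$. We use $5\times5$ matrices indexed by $0,\dots,4$, and write $x_{jl}(\alpha)$ for the elementary matrix with entry $\alpha$ at position $(j,l)$. Recall that $[x_{jh}(\alpha),x_{hl}(\beta)]=x_{jl}(\alpha\beta)$ for distinct $j,h,l$.

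We define a finite $S$-algebra $R$, an element $u\in R$ with $u^{2s}=0$, a set $J$ of positions, and groups $A\subseteq E\subseteq\GL_5(R)$ in two ways.

\emph{Case I ($r\ge2$).} Let $R=S$ and $u=a$. Let $J$ consist of the off-diagonal positions $(j,l)$ with $j,l\in\{1,2,3\}$. Let $A\cong S^3$ be generated by the $x_{j4}(\alpha)$ with $1\le j\le3$ and $\alpha\in S$. Let $E$ be generated by $A$ and the $x_{jl}(u\alpha)$ with $(j,l)\in J$ and $\alpha\in S$. Then $A\cap E'$ contains $[x_{12}(a),x_{24}(1)]=x_{14}(a)$, which has order $a^{2r-3}$.

\emph{Case II ($r\ge3$).} Let $R=S[u]/(u^{2s},u^2(u-a)^2)$. Let $J$ consist of the off-diagonal positions $(j,l)\ne(0,4)$ with $j\ne4$ and $l\ne0$. Let $E$ be generated by the $x_{jl}(u\alpha)$ with $(j,l)\in J$ and $\alpha\in S$. The element $x_{04}(u^2)=[x_{01}(u),x_{14}(u)]$ is central in $E$. Let $A$ be generated by it and by the elements of $E$ congruent to $1$ modulo the square-zero ideal $u(u-a)R$.

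The order of $x_{04}(u^2)\in A\cap E'$ is the characteristic of $S[u]/(u^m,(u-a)^2)$, where $m=2r-4$. To compute it, work first over $\Z$ and write $u=a+\varepsilon$ with $\varepsilon^2=0$. The multiple $(b+b'\varepsilon)(a^m+ma^{m-1}\varepsilon)$ of $u^m$ is an integer exactly when $bm+b'a=0$, and it then equals $ba^m$. So the characteristic over $\Z$ is $a^{m+1}/\gcd(a,m)$. This divides $a^{2s}$, and $\Z[\xi]$ is free over $\Z$, so tensoring with $S$ does not change it. The order is therefore $a^{2r-3}/\gcd(a,2r-4)$.

\smallskip
In both cases $A$ is an abelian normal subgroup of $E$, and we claim that $e((E/A)^{\ab})=a$. For $(j,l)\in J$ choose $h\in\{1,2,3\}\setminus\{j,l\}$. Then
\[
x_{jl}(u\alpha)^a\equiv x_{jl}(u^2\alpha)=[x_{jh}(u\alpha),x_{hl}(u)]\pmod A,
\]
so $a$ annihilates $(E/A)^{\ab}$. Conversely, the entry at $(1,2)$ defines a homomorphism from $E/A$ onto $uR/(u^2R+auR)\cong S/aS$. This proves the claim.

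Now let $\Pi\subseteq\GL_5(R[t])$ be generated by the matrices $x_{jl}(u(\alpha+\beta t))$ with $(j,l)\in J$ and $\alpha,\beta\in S$, together with $A$ in Case I. All entries of elements of $\Pi$ lie in the subring $R[ut]$, so they have degree less than $2s$. In particular $\Pi$ is finite. Evaluation at $t_i$ is a surjection $\pi_i\colon\Pi\to E$. Put
\[
\Pi_i=\ker\pi_i\quad(i<r),\qquad\Pi_r=\pi_r^{-1}(A).
\]
For $i<r$, the group $\Pi_i$ contains the matrices $x_{jl}(u\alpha(t-t_i))$ with $(j,l)\in J$. Their images under $\pi_{i'}$, for $i'\ne i$, run through all the generators $x_{jl}(u\alpha)$. It follows that $\Pi_i\Pi_r=\Pi$ in both cases, and that $\Pi_i\Pi_{i'}=\Pi$ for all $i\ne i'$ in Case II.

For $i<r$, the elements of $\Pi_i'$ are congruent to $1$ modulo $(t-t_i)^2$. These $s$ monic polynomials are pairwise comaximal, and their product has degree $2s$. Hence
\begin{equation}\label{eq:trivial}
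\Pi_1'\cap\dots\cap\Pi_s'=1 .
\end{equation}

Since $\Pi$ embeds into a symmetric group, we have $\Pi=\Gal(\widetilde\Omega/k)$ for some extension of number fields. Let $K_i$ be the fixed field of $\Pi_i$. The $K_i/k$ are normal, they have the required disjointness properties, and $\Gal(K_r/k)=E/A$. By \eqref{eq:trivial}, $\widetilde\Omega\subseteq L$. The fixed field $\Omega$ of $\ker\pi_r$ has group $E$ over $k$ and abelian group $A$ over $K_r$. By (B), $\cG$ surjects onto $A\cap E'$. The orders computed above, together with Theorem \ref{thm:general}(c), now give (c). \qed

\end{document}
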